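\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BigO}{\mathrm{O}}
\newcommand{\littleo}{\mathrm{o}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\begin{center}\bf #1\end{center}#2\vspace{1mm}\end{minipage}}\end{center}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Sorting and selection against $k$ lies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S(n)$ be the optimal worst-case number of comparisons for sorting $n$
elements. If up to $k$ answers may be false, then $n\log_2 n+\BigO(kn)$
comparisons suffice, by results of Bagchi and of Long from 1992.
We determine the price of a lie: for all $n\ge2$ and $k\ge0$, the optimum
is between $S(n)+kn$ and $S(n)+kn+\BigO(\log^2 n)$, with an error term that
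does not depend on $k$. We also show that the median, or an element of any
other given rank, can be found with $(k+C)n$ comparisons for an absolute
constant $C$. This is optimal up to the value of~$C$.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n\ge2$ elements whose linear order is hidden from us.
We learn about the order by presenting pairs of elements to an oracle, which
names the smaller one. Write $S(n)$ for the least number of such comparisons
that always suffices to sort $X$. Counting gives
$S(n)\ge\log n!$,\footnote{Logarithms are binary, algorithms are
deterministic, and no constant implied by asymptotic notation depends on $n$,
$k$, or the rank to be selected.} and Sergeev~\cite{Sergeev} proved that
$S(n)=\log n!+\littleo(n)$. No exact formula for $S(n)$ is known.

Now suppose that the oracle may give up to $k$ false answers, at moments of
its own choosing. The number $k$ is known to us. A pair may be presented many
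times, and every false answer is counted separately. Let $S_k(n)$ be the
optimal worst-case number of comparisons for sorting \emph{against $k$ lies}.

Lakshmanan, Ravikumar, and Ganesan~\cite{LRG} showed that $S_k(n)$ is
$\Omega(n\log n+kn)$ and $\BigO(n\log n+kn+k^2)$. Bagchi~\cite{Bagchi} and
Long~\cite{Long} independently removed the term $k^2$. The resulting
estimate is $n\log n+\Theta(kn)$, up to lower-order terms; see
\cite[Table~1]{DFKM}. To our knowledge, the constant in front of $kn$ has
remained undetermined. We show that it is $1$, and that the difference
$S_k(n)-S(n)$ can be computed almost exactly without knowing $S(n)$.

\begin{theorem}\label{thm:sort}
For all $n\ge2$ and $k\ge0$,
\[
S(n)+kn\ \le\ S_k(n)\ \le\ S(n)+kn+\BigO(\log^2 n).
\]
In particular, $S_k(n)=\log n!+kn+\littleo(n)$, uniformly in~$k$.
\end{theorem}

Our second result concerns the selection of the $t$th smallest element. For
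$t=1$, Ravikumar, Ganesan, and Lakshmanan~\cite{RGL} found the optimum to be
$(k+1)n-1$. For the median, the only upper bounds we are aware of come from
sorting, or from repeating each query of an ordinary algorithm until one
answer has appeared $k+1$ times. With the algorithm of Dor and
Zwick~\cite{DZ}, repetition costs $(2.95+\littleo(1))(k+1)n$.

\begin{theorem}\label{thm:select}
There is a constant $C$ such that for all $n\ge2$, $k\ge0$, and
$1\le t\le n$, the $t$th smallest of $n$ elements can be found against $k$
lies with at most $(k+C)n$ comparisons. At least $(k+1)n-1$ comparisons are
needed in the worst case.
\end{theorem}

Both algorithms build on the method by which Hoffmann, Matou\v{s}ek, Okamoto,
and Zumstein~\cite{HMOZ} find the minimum and the maximum with
$(k+\BigO(1))n+\BigO(k^3)$ comparisons. They sort small groups as if the
oracle were truthful, verify the results afterwards, and restart only the
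group in which a contradiction appears. Moreover, almost all of their
comparisons serve two purposes, bounding one element from above and another
from below. We use the local restarts for both theorems, and the two-sidedness
for Theorem~\ref{thm:select}.

In our problems, however, the groups are not independent. One false answer can
invalidate the position of every element, and we can spend only $n$
comparisons on it, verification included. For sorting, we therefore form the
groups \emph{after} the order has been guessed, and we arrange that a faulty
group can be bypassed. For both problems, we verify in rounds, so that the
oracle has to use up $r$ lies in order to destroy $r$ rounds of work.

\heading{Lower bounds. }
The lower bounds in both theorems follow from standard counting, as in
\cite{LRG,RGL}, and an observation of P\'alv\"olgyi~\cite{Pal}. Here are the
proofs. Call a linear order a \emph{candidate} if it contradicts at most $k$
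of the answers received. Run an algorithm with answers that are true for an
order $\pi$, and let $T(\pi)\ge1$ be the first time at which all candidates
give the same output. After $T(\pi)-1$ answers, some candidate $\sigma$ gives
an output different from that of $\pi$. If the next $k$ answers follow
$\sigma$, then both orders remain candidates. Hence the worst case is at least
$T(\pi)+k$.

For sorting, stopping at time $T(\pi)$ and skipping repeated queries yields an
algorithm for a truthful oracle. So for some $\pi$, at least $S(n)$ distinct
pairs are compared by that time. Each of the $n-1$ pairs adjacent in $\pi$ is
compared at least $k+1$ times, since otherwise swapping it gives a candidate.
Thus $T(\pi)+k\ge S(n)+kn$.

For selection, let $m$ have rank $t$ in $\pi$. Moving an element $x<m$ to the
position just above $m$ changes the output, so there must be $k+1$ answers
$x<y$ with $y\le m$. The same holds symmetrically for $x>m$. No answer is
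counted twice, and so $T(\pi)+k\ge(k+1)(n-1)+k=(k+1)n-1$.

\heading{Related work. }
Binary search against $k$ lies was analyzed by Rivest et al.~\cite{RMKWS}.
Dagan, Filmus, Kane, and Moran~\cite{DFKM} treat searching and sorting against
lies when the input comes from a known distribution. Alon, Moran, and
Moran~\cite{AMM} obtain the bound $\Theta(n\log n+kn)$ in a different model,
where the algorithm proposes whole orders and receives counterexamples.
Pelc~\cite{Pelc} surveys the earlier literature.

\section{A simple algorithm}\label{s:simple}

We first describe a scheme shared by all our algorithms, and we use it to sort
with $kn+\binom n2$ comparisons. This will take care of bounded $n$ in both
theorems.

We maintain a directed multigraph $G$ on $X$, the \emph{record}, in which an
arc $(x,y)$ stands for an answer ``$x<y$.'' We also maintain a counter $h$,
initially $k$, with the following invariant:
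\begin{quote}
The number of false arcs in $G$ plus the number of future lies is at most~$h$.
\end{quote}
Adding a new answer to $G$ preserves the invariant, and so does
\emph{forgetting} arcs. A directed cycle contains a false arc, so we may also
\emph{cancel} it, that is, delete its arcs and decrease $h$ by~$1$. The
invariant implies $h\ge0$. It also implies that a pair $(x,y)$ whose
multiplicity in $G$ exceeds $h$ is true.

To \emph{test} a pair $(x,y)$ of positive multiplicity, we compare $x$ and $y$
once. If the answer is $x<y$, the multiplicity grows by~$1$. Otherwise we
cancel the resulting $2$-cycle, so the multiplicity and $h$ both drop by~$1$.
The pair \emph{breaks} if its multiplicity reaches~$0$.

When $G$ is acyclic, an algorithm designed for a truthful oracle can be run
\emph{optimistically}. If it asks about two elements joined by a directed path
in $G$, we answer according to the path. Otherwise we ask the oracle and add
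the arc. The record stays acyclic, and the run agrees with every linear
extension of the final record. Hence the usual bound on the number of
comparisons applies, and the output is correct for each of these extensions.
In particular, after optimistic sorting, merging, or insertion, any two
consecutive elements of the output are joined by a path. If the record has no
arcs at other elements, this path is a single arc.

An \emph{$r$-chain} is a sequence $x_1,\ldots,x_m$ together with $r$ arcs for
each of its \emph{links} $(x_j,x_{j+1})$. A \emph{certificate} is a set of
$n-1$ ordered pairs whose truth determines the output. It is an
\emph{$r$-certificate} if it comes with $r$ arcs for each pair. For sorting,
our $r$-certificates are the $r$-chains on~$X$.

\algbox{The generic algorithm}{
\begin{enumerate}
\item[1.] (Building.) Obtain an $r$-certificate with $r\in\{1,2\}$, using
whatever is left in the record. Each algorithm does this in its own way.
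\item[2.] (Verifying.) If $h<r$, stop. Otherwise, make a \emph{round}: take
the pairs of the certificate one by one, and test each for as long as its
multiplicity $\mu$ satisfies $0<\mu\le\min(r,h)$, where $h$ is the current
counter. The links of a chain are taken from the last to the first.
\item[3.] If some pair broke in the round, go to Step~1. If none broke and
$h\le r$, stop. Otherwise, increase $r$ by $1$ and go to Step~2.
\end{enumerate}}

On stopping, we give the output determined by the certificate.

\begin{lemma}[Correctness]\label{l:correct}
If a round ends with counter $h'$, then every unbroken pair has multiplicity
greater than $\min(r,h')$ and at most $r+1$. Provided that Step~1 terminates,
the generic algorithm stops with the correct output.
\end{lemma}

\begin{proof}
The first claim follows from the testing rule, since $h$ never grows. Thus we
have an $r$-certificate whenever we enter Step~2, and all its multiplicities
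exceed $h$ whenever we stop. A return to Step~1 requires a cancellation, and
between two returns $r$ increases in each round.
\end{proof}

We say that we are in \emph{state} $(r,h)$ if we have an $r$-certificate and
the counter is $h$. The number of comparisons that we would like to spend from
this state on is
\[
f(r,h):=hn-(r-1)(n-1)=h+(h+1-r)(n-1).
\]
A part of the computation that leads from $(r,h)$ to $(r',h')$ with $q$
comparisons has \emph{loss} $q+f(r',h')-f(r,h)$. If it leads from $(r,h)$ to
the output, its loss is $q-f(r,h)$. Losses of consecutive parts add up. Note
that stopping in a state $(r,r-1)$ has loss $-(r-1)\le0$.

\begin{lemma}[Cost of a round]\label{l:round}
Suppose that a round starts in state $(r,h)$, where $1\le r\le h$, makes $q$
comparisons, breaks $b$ pairs, and ends with counter $h'$.
\begin{enumerate}
\item[\rm(i)] We always have $q\le f(r,h)$. If $b=0$, the loss of the round is
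at most~$0$.
\item[\rm(ii)] If $b\ge1$, then $e:=h-h'-r\ge b-1$ and
\[
q\le f(r,h)-h'n-e(n-2)-b.
\]
\item[\rm(iii)] If $h=r$, the certificate is a chain, and the link
$(x_j,x_{j+1})$ breaks, then $b=1$, $h'=0$, and $q=f(r,h)-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the quantity $h+\sum\max(0,h+1-\mu)$, with the current counter and
the current multiplicities of the $n-1$ pairs. It starts at $f(r,h)$ and is
never negative. A confirming test decreases one term of the sum. A cancelling
test decreases $h$, leaves the term of the tested pair unchanged, and increases
no other term. Hence $q\le f(r,h)$.

Let $L=h-h'$ be the number of cancellations. Then $q-2L$ is the total change
of the multiplicities, and so
\begin{equation}\label{e:q}
q\le(n-1-b)-rb+2L.
\end{equation}
If $b=0$, then either we stop, or we reach the state $(r+1,h')$ with
$q\le n-1+Ln=f(r,h)-f(r+1,h')$. This proves (i).

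Each break takes at least $r$ cancellations. So if $b\ge1$, then
$e=L-r\ge b-1$, and \eqref{e:q} gives $q\le n-1+r+2e-b$. Since
$f(r,h)-h'n=n-1+r+en$, we get (ii).

In (iii), the broken link uses up all $r$ available cancellations. Each of the
$n-1-j$ links treated before it is thus tested exactly once, and the links
treated after it are not tested. The broken link itself is tested exactly $r$
times, because its multiplicity equals the counter throughout, and one
confirmation would end its testing. Hence $q=n-1-j+r=f(r,r)-j$.
\end{proof}

The simple algorithm keeps an answer for every pair, which makes a broken link
cheap to replace.

\algbox{Step 1 in the simple algorithm}{
\begin{enumerate}
\item[1.1.] Forget parallel arcs, keeping one copy of each.
\item[1.2.] While some two elements are not joined by an arc, compare them. If
the new arc closes a directed cycle, cancel one such cycle.
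\item[1.3.] The record is now a transitive tournament. Take its Hamiltonian
path as a $1$-chain.
\end{enumerate}}

\begin{lemma}[Complexity]\label{l:simple}
The simple algorithm sorts against $k$ lies with at most $kn+\binom n2$
comparisons.
\end{lemma}

\begin{proof}
A cancelled cycle has at most $n$ arcs. So if Step~1.2 starts with $b$ missing
arcs and makes $L$ cancellations, it costs at most $b+Ln$. In particular, we
reach a first state $(1,h)$ with at most $\binom n2+kn-f(1,h)$ comparisons.
After that, a round without breaks has loss at most $0$ by
Lemma~\ref{l:round}(i). A round with breaks, together with the following
Step~1, has loss at most $0$ by Lemma~\ref{l:round}(ii).
\end{proof}

The other two algorithms cannot repair so cheaply. They rely on the fact that
the unbroken pairs come out of a round with multiplicity at least $2$, unless
the counter is $0$. A local repair can thus deliver a $2$-certificate, which
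is worth $n-1$ comparisons more than a $1$-certificate.

\begin{lemma}[Local repairs]\label{l:repair}
Let $n\ge10$. Suppose that a round starts in state $(r,h)$ and breaks $b\ge1$
pairs. Suppose that it is followed by a repair with $L$ cancellations and at
most $(b+L)n/10$ comparisons, which ends with counter $h''$. Then the round
and the repair together cost at most
\[
f(r,h)-f(2,h'')-n/2.
\]
If $h''=0$ and $h>r$, they cost at most $f(r,h)$.
\end{lemma}

\begin{proof}
With $e$ and $h'$ as in Lemma~\ref{l:round}(ii), put $d:=e+L=h-r-h''\ge0$.
Since $h'=h''+L$ and $b+L\le d+1$, the cost is at most
\[
f(r,h)-h''n-d(n-2)+\tfrac{1}{10}(d+1)n
\ \le\ f(r,h)-h''n-\tfrac7{10}dn+\tfrac1{10}n.
\]
The first claim follows from $h''n=f(2,h'')+n-1$. Under the assumptions of the
second claim we have $d\ge1$.
\end{proof}

\section{The improved algorithm: Proof of Theorem~\ref{thm:sort}}

By Lemma~\ref{l:simple}, we may assume that $n$ exceeds a suitable absolute
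constant. We start by running an optimal sorting algorithm optimistically.
This brings us to the state $(1,k)$, and $f(1,k)=kn$. It remains to keep the
total loss within $\BigO(\log^2n)$.

If a link of a bare chain breaks, we are left with two chains, and merging them
may cost about $n$. To avoid this, we cut the chain into groups and put arcs
over each group. When a link breaks, we take its group out and insert the
members of the group again by binary search.

Groups of size $\BigO(n/\log n)$ would be small enough for
Lemma~\ref{l:repair}. But if the oracle spends all its remaining lies on the
link $(x_j,x_{j+1})$ in the last round, then Lemma~\ref{l:round}(iii) leaves
us only $j$ comparisons. So the groups must shrink towards the beginning of the
chain. Put
\[
\ell:=\lceil\log n\rceil,\qquad w:=10(\ell+2).
\]
A \emph{spine} of a chain $x_1,\ldots,x_m$ is a subsequence containing $x_1$
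and $x_m$ in which any two consecutive members $x_u,x_v$ satisfy
\begin{equation}\label{e:dense}
v-u-1\le u/w
\end{equation}
and are joined by at least two \emph{spine arcs} $(x_u,x_v)$. The spine arcs
belong to the record, but they are kept apart from the arcs of the chain. Even
if $v=u+1$, they are neither counted nor cancelled when a link is tested. The
elements $x_{u+1},\ldots,x_{v-1}$ form a \emph{group}, possibly empty, and
the links between $x_u$ and $x_v$ are \emph{the links of this group}.

The oracle may also lie while we are building the spine. The next lemma
describes what it can achieve; we prove it at the end of the section.

\begin{lemma}\label{l:spine}
Given an $r$-chain with at most $n$ elements, where $r\in\{1,2\}$, we can reach
one of the following outcomes with $\BigO((L+1)\log^2n)$ comparisons, where
$L$ is the number of cancellations made.
\begin{enumerate}
\item[\rm(i)] We still have the $r$-chain, and it has a spine with
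$\BigO(\log^2n)$ members and three spine arcs between consecutive members.
\item[\rm(ii)] The chain has split at one link into two $r$-chains, and
$L\ge r$.
\end{enumerate}
The rest of the record is unchanged.
\end{lemma}

After a split we can just afford to merge the two parts, but nothing is gained
to offset the failed attempt. If we merged and started over, the oracle could
make us lose $\log^2n$ comparisons again and again. Therefore we first give
spines to the two parts, and we merge in such a way that the result inherits a
spine. If the oracle causes a second split, we do gain, because three chains
can be merged with $5n/3$ comparisons.

\algbox{Step 1 in the improved algorithm}{
\begin{enumerate}
\item[$1.1'$.] (Sorting or repairing.) On the first visit, sort $X$
optimistically with at most $S(n)$ comparisons to get a $1$-chain. On later
visits, repair the chain as described below.
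\item[$1.2'$.] (Adding a spine.) We have an $r$-chain on $X$ with
$r\in\{1,2\}$. If $h<r$, stop. Forget all other arcs and apply
Lemma~\ref{l:spine}. If we get a spine, go to Step~2. Otherwise the chain has
split into $A$ and $B$. Apply the lemma to $A$ and, if $A$ gets a spine, also
to~$B$.
\item[$1.3'$.] (Three parts.) If $A$ or $B$ has split, keep only the three
chains. Merge them optimistically into a $1$-chain, the two shortest ones
first, and go to Step~$1.2'$.
\item[$1.4'$.] (Two parts.) Otherwise, merge $A$ and $B$ into a $1$-chain with
a spine, as described below, and go to Step~2.
\end{enumerate}}

\heading{The repair in Step~$1.1'$. }
We remove every group that has a broken link, and we use the spine arcs over it
as a new link. This gives a chain on the remaining elements. By
Lemma~\ref{l:correct}, we can keep two arcs on each link if $h\ge1$, and one if
$h=0$. We forget all other arcs.

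Then we insert the removed elements one by one. An \emph{attempt} to insert $z$
begins with an optimistic binary search, which takes at most $\ell$ comparisons
and creates at most two new links. If $h\ge1$, we test each new link once. At
the first cancellation we forget all arcs at $z$ and begin a new attempt; the
chain has not been touched. If there is no cancellation, $z$ joins the chain.
In the end we have a $2$-chain on $X$ if $h\ge1$, and otherwise we keep a
$1$-chain.

By \eqref{e:dense}, a group has at most $n/w$ elements. Hence a repair after
$b$ breaks that makes $L$ cancellations costs at most
\begin{equation}\label{e:repair}
(bn/w+L)(\ell+2)\le(b+L)n/10.
\end{equation}

\heading{The merge in Step~$1.4'$. }
First we merge the two spines optimistically. Consider two consecutive members
of the merged sequence. If they come from the same spine, they are already
joined by three arcs. Otherwise they are joined by a path with no spine member
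in its interior. All arcs between $A$ and $B$ join spine members, so this path
is a single new arc. We test each such new pair twice. At the first
cancellation we forget all arcs between $A$ and $B$ and merge the spines anew.
Each attempt costs $\BigO(\log^2n)$.

After a successful attempt, the record is acyclic and consecutive members of
the merged spine are joined by three arcs. Now we merge $A$ and $B$
optimistically, with fewer than $n$ comparisons. The resulting order is the
unique linear extension of the record, so it contains the merged spine as a
subsequence. We keep one arc for each link, and two further arcs for each
consecutive pair of the spine.

The first and the last element of the new chain belong to the spine. To check
\eqref{e:dense}, consider a group of the new chain that is preceded by $u$
elements, $u_A$ of them from $A$ and $u_B$ from $B$. Its members from $A$ are
consecutive in $A$ and lie outside the spine. If there are any, they belong to
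a single group of $A$, which is preceded by at most $u_A$ elements of $A$. So
there are at most $u_A/w$ of them. The same holds for $B$, and the new group
has at most $(u_A+u_B)/w=u/w$ elements.

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
The lower bound was proved in the introduction. Every repetition inside Step~1
is caused by a cancellation, and we stop there only if $h<r$. So the algorithm
is correct by Lemma~\ref{l:correct}. We bound its loss from the first state
$(1,k)$ on.

Call a \emph{preparation} the part of the computation that starts at
Step~$1.2'$ in a state $(r,h)$ with $h\ge r$, and ends when we next reach
Step~2 or Step~$1.2'$. Let $L$ be its number of cancellations. Apart from the
merging of whole chains, it costs at most $(L+1)E$, where $E=c\log^2n$ for an
absolute constant $c$. We may assume $E\le n/12$. There are three cases.
\begin{enumerate}
\item[(a)] \emph{The chain does not split.} We reach the state $(r,h-L)$, and
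the loss is at most $(L+1)E-Ln$. If this state is $(2,0)$, we add the loss
$n-1$ of stopping there; in that case $L=h\ge2$. Either way, the loss is at
most $(L+1)E-Ln/2\le E$.
\item[(b)] \emph{Step~$1.3'$ is executed.} Then $L\ge2r$, the merging costs at
most $2n/3+n$, and we reach the state $(1,h-L)$. The loss is at most
\[
(L+1)E+\tfrac53n+(r-1)n-Ln\le(L+1)E-\tfrac16Ln\le0.
\]
\item[(c)] \emph{Step~$1.4'$ is executed.} Then $L\ge r$, and we reach the
state $(1,h-L)$. The loss is at most
\[
(L+1)E+n+(r-1)n-Ln=(r+1)E-(L-r)(n-E)\le3E.
\]
\end{enumerate}

Rounds without breaks have loss at most $0$. Consider a round with breaks that
starts in state $(r,h)$, together with the repair that follows it. Let $h''$
be the counter after the repair.

If $h''\ge1$, we reach the state $(2,h'')$, and the loss is at most $-n/2$ by
\eqref{e:repair} and Lemma~\ref{l:repair}. If $h''=0$, the algorithm stops, and
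we claim that the loss is at most $0$. For $h>r$ this is the second part of
Lemma~\ref{l:repair}. For $h=r$, Lemma~\ref{l:round}(iii) says that a single
link $(x_j,x_{j+1})$ breaks, and that the round costs $f(r,h)-j$ and ends with
counter $0$. By \eqref{e:dense}, the group of this link has at most $j/w$
elements. Inserting them costs at most $j\ell/w\le j$, as required.

All stops not yet accounted for occur in the states $(1,0)$ and $(2,1)$, and
have loss at most $0$. So only preparations of types (a) and (c) can have a
positive loss, of at most $3E$ each. Between any two of them there is a round
with a repair, of loss at most $-n/2\le-3E$. The total loss is therefore at
most $3E$, and the algorithm makes at most $S(n)+kn+3E$ comparisons. The last
assertion of the theorem follows from Sergeev's bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:spine}]
Let the chain be $x_1,\ldots,x_m$. Define positions by $u_1:=1$ and
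\[
u_{i+1}:=\min\bigl(m,\ u_i+\lfloor u_i/w\rfloor+1\bigr),
\]
until $m$ is reached. They satisfy \eqref{e:dense}. Except in the last step we
have $u_{i+1}\ge(1+1/w)u_i$, so there are $\BigO(w\log n)=\BigO(\log^2n)$
positions.

In an attempt to build the spine, we compare the elements at every two
consecutive positions three times. If all answers agree with the chain, we have
outcome (i). Otherwise we hold a new \emph{backward} arc $(x_v,x_u)$ with
$u<v$.

As long as $v>u+1$, we set $p:=\lfloor(u+v)/2\rfloor$ and compare $x_p$ with
$x_u$ and with $x_v$. If one of the answers is a backward arc, we continue with
that arc. If neither is, the two answers and $(x_v,x_u)$ form a directed
triangle of new arcs. In that case we cancel the triangle, forget the other new
arcs, and begin another attempt.

If no triangle appears, then after $\BigO(\log n)$ comparisons we hold a
backward arc $(x_{j+1},x_j)$. We cancel it with one arc of the link
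$(x_j,x_{j+1})$ and forget the other new arcs. Then we test this link until its
multiplicity is $r$ or $0$. In the first case the chain is restored, and we
begin another attempt. In the second case the link has taken part in at least
$r$ cancellations, and we have outcome (ii).

Every attempt except possibly the last contains a cancellation, so there are at
most $L+1$ attempts. The tests of links cost at most $2L$ in total, and the
rest of each attempt costs $\BigO(\log^2n)$.
\end{proof}

\section{Selection: Proof of Theorem~\ref{thm:select}}

A certificate for selection bounds the small elements from above and the large
elements from below. After a break, many elements may change sides, and their
one-sided comparisons become useless. This does not happen inside a sorted
group: a link bounds its tail from above and its head from below, so it is
useful on either side. We therefore keep sorted groups of constant size and
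recompute only the connections between them.

We use a result of Frederickson and Johnson~\cite{FJ} for a truthful oracle:
\emph{the element of any given rank in the union of $g$ sorted lists, each of
length at most $s$, where $s\ge2$, can be found with $\BigO(g\log s)$
comparisons.} We partition $X$ once and for all into $g=\lceil n/s\rceil$
groups of size at most $s$, for a constant $s$ to be chosen later.

Suppose that the record consists of a $2$-chain on every group. We run the
Frederickson--Johnson algorithm optimistically, and it returns an element $m$.
This element has rank $t$ in every linear extension of the record, so it is
comparable with every other element. That is, there are $t-1$ \emph{low}
elements with a path to $m$, and $n-t$ \emph{high} elements with a path
from~$m$.

For each low $x$ we choose an arc $(x,y)$ with $y$ low or equal to $m$. We take
the link from $x$ to its successor in its group if this link qualifies, and
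otherwise the first arc of a path from $x$ to $m$. Symmetrically, for each high
$x$ we choose an arc $(y,x)$ with $y$ high or equal to $m$, again preferring a
link. Let $T$ be the set of the $n-1$ chosen pairs. Since the record is
acyclic, $T$ contains a path from each low element to $m$, and from $m$ to each
high element. So $T$ is a certificate.

In every group, the low elements form an initial segment and the high elements
form a final segment. Hence \emph{at most $2g$ pairs of $T$ are not links}.

\algbox{Step 1 in the selection algorithm}{
\begin{enumerate}
\item[$1.1''$.] If $h=0$, select with $\BigO(n)$ new comparisons by the
algorithm of~\cite{BFPRT}, and stop. Otherwise, keep a $2$-chain on each group
that has been sorted and has no broken link, and forget all other arcs.
\item[$1.2''$.] (Groups.) Sort each of the remaining groups optimistically,
keep its $1$-chain, and test every link once. At a cancellation, forget the
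arcs of this group and restart it.
\item[$1.3''$.] (Connections.) Compute $m$ and $T$ as above, and test once
every pair of $T$ that is not a link. At a cancellation, forget all arcs
between different groups and restart this step. If there is none, $T$ is a
$2$-certificate.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
The lower bound was proved in the introduction. If $h\ge1$, the $2$-chains
required in Step~$1.1''$ exist: unbroken links in $T$ have multiplicity at
least $2$ by Lemma~\ref{l:correct}, and links outside $T$ are not touched by
the rounds. Every restart is caused by a cancellation, so the algorithm is
correct by the same lemma.

One attempt at Step~$1.3''$ costs $\BigO(\lceil n/s\rceil\log s)$, and one
attempt at a single group costs $\BigO(s\log s)$. We fix $s$, and then $n_0$,
so that both costs are at most $n/20$ for all $n\ge n_0\ge10$. For $n<n_0$ the
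theorem follows from Lemma~\ref{l:simple}, and for $k=0$ it follows from
Step~$1.1''$.

In the first execution of Step~1, the successful attempts cost $\BigO(n)$
altogether, and every failed attempt decreases $h$. So we reach a state $(2,h)$
with at most $\BigO(n)+(k-h)n/20$ comparisons. Adding $f(2,h)\le hn$ gives at
most $kn+\BigO(n)$. It remains to show that the subsequent loss is $\BigO(n)$.

Rounds without breaks have loss at most $0$. Suppose that a round breaks
$b\ge1$ pairs and ends with a positive counter, and that the following Step~1
makes $L$ cancellations. This step consists of at most $b+1+L$ attempts, so it
costs at most $(b+L)n/10$. By Lemma~\ref{l:repair}, the round and this step
together have negative loss.

A positive loss can thus arise only at the very end. If a round with breaks
ends with counter $0$, then the round and Step~$1.1''$ have loss $\BigO(n)$ by
Lemma~\ref{l:round}(i). If we stop in a state $(2,h)$ with $h<2$, the loss is
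$-f(2,h)<n$.
\end{proof}

\section{Concluding remarks}

The improved algorithm uses the initial sorting only through its output. Any
sorting algorithm can take its place, and it is made safe against $k$ lies by
$kn+\BigO(\log^2n)$ further comparisons.

For $n=2$ and $n=3$ we have $S(n)=\binom n2$, so Lemma~\ref{l:simple} gives
$S_k(n)=S(n)+kn$ for every $k$. We do not know whether this equality holds for
all $n$. The next proposition shows that a proof would have to use more of the
initial sorting than the chain it produces.

\begin{proposition}
Suppose that the only answers available are the links of a $1$-chain
$x_1,\ldots,x_n$, and that at most one of these and the future answers is
false. Then sorting requires $n+\Omega(\log n)$ further comparisons in the
worst case, as $n\to\infty$.
\end{proposition}

\begin{proof}
Consider an algorithm that always makes at most $n+D$ comparisons, where
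$D\ge0$, and run it with answers that agree with the chain. It has to query
every link. So at most $D+1$ of its queries are not links, and the set $U$ of
elements involved in them has size at most $2D+2$.

Let $a:=\lfloor\sqrt n\rfloor$. Call the link $(x_j,x_{j+1})$ \emph{clean} if
$a\le j\le n-a$ and none of $x_{j-a+1},\ldots,x_{j+a}$ lies in $U$. At most
$(4D+6)a$ links are not clean. If there is no clean link, then
$D=\Omega(\sqrt n)$ and we are done.

Otherwise, let $(x_j,x_{j+1})$ be the clean link whose first query comes last,
and interrupt the run just before this query. All other clean links have been
queried, so at most $(4D+6)a+D+2$ comparisons remain. By symmetry, assume
$j\le n/2$. Consider the orders that begin with $x_1,\ldots,x_{j-a}$ and
continue with an arbitrary interleaving of $x_{j-a+1},\ldots,x_j$ and
$x_{j+1},\ldots,x_n$. The only answer that such an order can contradict is the
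initial answer $x_j<x_{j+1}$, so all of them are still possible. There are
$\binom{n-j+a}{a}\ge(\sqrt n/2)^a$ of them, and the remaining comparisons must
tell them apart. Hence
\[
(4D+6)a+D+2\ge a\bigl(\tfrac12\log n-1\bigr),
\]
and $D=\Omega(\log n)$.
\end{proof}

We made no effort to keep the constant $C$ in Theorem~\ref{thm:select} small.
Finding its best value for each $k$ includes, as the case $k=0$, the classical
problem of the complexity of the median.

\begin{thebibliography}{99}

\bibitem{AMM}
N.~Alon, S.~Moran, and S.~Moran.
Sorting from counterexamples.
arXiv:2608.21579, 2026.

\bibitem{Bagchi}
A.~Bagchi.
On sorting in the presence of erroneous information.
\emph{Inform. Process. Lett.} 43 (1992), 213--215.

\bibitem{BFPRT}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
Time bounds for selection.
\emph{J. Comput. System Sci.} 7 (1973), 448--461.

\bibitem{DFKM}
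Y.~Dagan, Y.~Filmus, D.~Kane, and S.~Moran.
The entropy of lies: playing twenty questions with a liar.
arXiv:1811.02177, 2018.

\bibitem{DZ}
D.~Dor and U.~Zwick.
Selecting the median.
\emph{SIAM J. Comput.} 28 (1999), 1722--1758.

\bibitem{FJ}
G.~N. Frederickson and D.~B. Johnson.
The complexity of selection and ranking in $X+Y$ and matrices with sorted
columns.
\emph{J. Comput. System Sci.} 24 (1982), 197--208.

\bibitem{HMOZ}
M.~Hoffmann, J.~Matou\v{s}ek, Y.~Okamoto, and P.~Zumstein.
Minimum and maximum against $k$ lies.
arXiv:1002.0562, 2010.

\bibitem{LRG}
K.~B. Lakshmanan, B.~Ravikumar, and K.~Ganesan.
Coping with erroneous information while sorting.
\emph{IEEE Trans. Comput.} 40 (1991), 1081--1084.

\bibitem{Long}
P.~M. Long.
Sorting and searching with a faulty comparison oracle.
Technical report, University of California, Santa Cruz, 1992.

\bibitem{Pal}
D.~P\'alv\"olgyi.
Lower bounds for finding the maximum and minimum elements with $k$ lies.
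\emph{Acta Univ. Sapientiae Inform.} 3 (2011), 224--229.

\bibitem{Pelc}
A.~Pelc.
Searching games with errors---fifty years of coping with liars.
\emph{Theoret. Comput. Sci.} 270 (2002), 71--109.

\bibitem{RGL}
B.~Ravikumar, K.~Ganesan, and K.~B. Lakshmanan.
On selecting the largest element in spite of erroneous information.
In \emph{Proc. STACS 1987}, Lecture Notes in Comput. Sci. 247, 88--99.

\bibitem{RMKWS}
R.~L. Rivest, A.~R. Meyer, D.~J. Kleitman, K.~Winklmann, and J.~Spencer.
Coping with errors in binary search procedures.
\emph{J. Comput. System Sci.} 20 (1980), 396--404.

\bibitem{Sergeev}
I.~S. Sergeev.
On the upper bound of the complexity of sorting.
\emph{Comput. Math. Math. Phys.} 61 (2021), 329--346.

\end{thebibliography}

\end{document}
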